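\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Spectral Gaps for Unitaries in a Simple $C^*$-algebra\\
of Tracial Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital simple \CA\ whose tracial rank is at most one. We give a
short proof of H.~Lin's theorem that exponentials are dense in $U_0(A)$. The
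uniqueness theorem on which the earlier proof depends is replaced by a
computation with a $2\times2$ matrix. It shows that, in any unital \CA, a
unitary with trivial $K_1$-class acquires a spectral gap after one adds an
identity matrix and makes an arbitrarily small perturbation.

The same computation, together with an inequality for eigenvalues, also yields
Lin's characterization of the norm limits of unitaries with finite spectrum in
$A$. Neither proof uses classification theory, separability or amenability.
\end{abstract}

\section{Introduction}

A unitary matrix has finitely many eigenvalues, and choosing a logarithm of each
one exhibits it as an exponential. In a unital \CA\ $A$, a unitary whose
spectrum misses a point of the circle is still an exponential. A general element
$u$ of the identity component $U_0(A)$ of the unitary group is only a finite
product of exponentials. One therefore asks whether $u$ is a norm limit of
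exponentials and, more strongly, whether it is a norm limit of unitaries with
finite spectrum. Both answers are positive when $A$ has real rank zero
\cite{L93}.

Simple \CA s of tracial rank at most one \cite{L01} need not have real rank zero.
For simple unital AH-algebras with no dimension growth, which belong to this
class, the first question was answered positively by Phillips \cite{P94b}. For
the whole class, Lin first bounded the exponential rank by $3+\ep$
\cite[Section 6]{L07}, and then proved in \cite[Theorem 3.3]{L09} that every
$u\in U_0(A)$ has the form
$$
u=\lim_{n\to\infty}\exp(ih_n),\qquad h_n\in A_{s.a}.
$$
His proof constructs an exponential with nearly the same traces and
de la Harpe--Skandalis determinant as $u$. A uniqueness theorem from the
classification program then conjugates it close to $u$. Later results, for
${\cal Z}$-stable algebras of rational tracial rank at most one \cite{L14} and
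for certain reduced free products \cite{ELN}, also rest on uniqueness theorems.

We prove Lin's theorem directly (Theorem \ref{Texp}). The main step is Lemma
\ref{Lgap}: if $1$ lies in the spectrum of neither $u$ nor $v$, then an explicit
small perturbation removes $1$ from the spectrum of $uv\oplus1$. Iterating, one
finds that $w\oplus1_n$ is a limit of exponentials whenever $[w]=0$ in $K_1$ and
$n$ is large. A unitary with full spectrum in $A$ is close to one which is the
identity on a nonzero projection, and this projection has room for $n$ copies of
the small corner left over by a tracial approximation. That is the whole
argument. It involves no traces or determinants, and it uses only two basic
consequences of the definition of tracial rank, (P1) and (P2) of \ref{facts}.

The outline is borrowed from Lin's proof that these algebras have stable rank one
\cite[Theorem 4.5]{L07}, which builds on work of R\o rdam \cite{R}. Lemma
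\ref{Lgap} takes the place of the fact, used there, that
$\left(\begin{smallmatrix}x&\ep\\ \ep&0\end{smallmatrix}\right)$ is invertible.
The idea of absorbing a small corner into scalar summands of a unitary goes back
to Phillips \cite{P94a} and Lin \cite{L93}, and Phillips also showed that
$w\oplus w^*$ is always a limit of exponentials \cite[Corollary 5]{P94a}. The
Schur complement in Lemma \ref{Lgap} is the familiar formula for the transfer
function of a unitary colligation, evaluated on the circle.

The second question was settled in \cite[Theorem 4.2]{L09}. For infinite
dimensional $A$, the limits of unitaries with finite spectrum are those $u$ in
the closed commutator subgroup for which the real and imaginary parts of all
powers, viewed as functions on the tracial states, lie in the closure of the
image of $K_0(A)$. The proof there, like its extension to other spaces in
\cite{LZ}, embeds an AH-algebra of real rank zero in $A$ and applies existence
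and uniqueness theorems. We prove this result too (Theorem \ref{Tfin}). The two
conditions force the eigenvalue functions on the interval part of a tracial
approximation to be almost constant, and Lemma \ref{Lgap} again disposes of the
small corner. Controlling ordered eigenvalue functions by traces and determinants
is an idea of Nielsen and Thomsen \cite{NT}; the inequality we need is proved in
Lemma \ref{Lcross}.

\section{Preliminaries}

\begin{NN}
For a unital \CA\ $A$, let $U(A)$ be its unitary group, $CU(A)$ the closure of
the commutator subgroup of $U(A)$, and $T(A)$ the compact set of tracial states.
For $a\in A_{s.a}$, put $\widehat a(\tau)=\tau(a)$. The map $\rho_A$ sends the
$K_0$-class of a projection $P\in M_k(A)$ to the function
$\tau\mapsto(\tau\otimes{\rm Tr})(P)$ on $T(A)$, and
$\overline{\rho_A(K_0(A))}$ is the uniform closure of its range. Tracial states
of a simple \CA\ are faithful. We write $\tr$ for the normalized trace of a
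matrix, $x\oplus y$ for a block diagonal matrix, and $p\precsim q$ if the
projection $p$ is Murray--von Neumann equivalent to a subprojection of $q$.
\end{NN}

\begin{df}\label{DTR}
Let ${\cal I}$ consist of the finite direct sums of algebras $M_r$ and
$C([0,1],M_r)$. A unital simple \CA\ $A$ satisfies $TR(A)\le1$ if the following
holds. Given a finite set ${\cal F}\subset A$, $\ep>0$ and $0\ne a\in A_+$, some
$C^*$-subalgebra $B\in{\cal I}$ of $A$ has a nonzero unit $p$ such that
$$
\|px-xp\|<\ep\quad\text{and}\quad\dist(pxp,B)<\ep\qquad(x\in{\cal F}),
$$
and $1-p$ is equivalent to a projection in $\overline{aAa}$.
\end{df}

\begin{NN}\label{facts}
Let $A$ be unital, simple and infinite dimensional, with $TR(A)\le1$. We use the
following standard facts. The last two are needed only in Section 4.
\begin{itemize}
\item[(P1)] Every nonzero hereditary $C^*$-subalgebra of $A$ contains a nonzero
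projection \cite[Theorem 3.2]{L07}.
\item[(P2)] $TR(eAe)\le1$ for every nonzero projection $e\in A$
\cite[Proposition 3.4]{L07}.
\item[(P3)] If $p,q\in A$ are projections and $\tau(p)<\tau(q)$ for all
$\tau\in T(A)$, then $p\precsim q$ \cite[Theorem 4.7]{L07}.
\item[(P4)] For each $n\ge1$, every projection $e\in A$ is an orthogonal sum of
projections $e_0+e_1+\dots+e_n$ with $e_0\precsim e_1\sim\dots\sim e_n$
(\cite[Theorem 5.4 and Lemma 5.5]{L07}, applied to $eAe$).
\end{itemize}
\end{NN}

The next two lemmas are well known. We recall why they hold.

\begin{lem}\label{Lsmall}
Let $A$ be as in \ref{facts}, let $e,f\in A$ be nonzero projections and let
$n\ge1$. There is a nonzero projection $a\le f$ such that $e$ dominates $n$
mutually orthogonal projections equivalent to $a$.
\end{lem}

\begin{proof}
The algebra $eAe$ is infinite dimensional, so it contains $n$ mutually orthogonal
nonzero positive elements. By (P1) it contains mutually orthogonal nonzero
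projections $e_1,\dots,e_n$. Put $a_0=f$. Given $a_{j-1}\ne0$, simplicity
provides $0\ne x\in e_jAa_{j-1}$, and (P1) provides a nonzero projection
$a_j\in\overline{x^*Ax}$. Then $a_j\le a_{j-1}$ and $a_j\precsim e_j$. Take
$a=a_n$.
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 2.5]{P91}, \cite[Lemma 4.1]{L14}}]\label{Ldiag}
Every unitary in $C([0,1],M_r)$ is a norm limit of unitaries
\begin{equation}\label{diag}
w=\sum_{j=1}^r e^{2\pi i\theta_j}P_j,\qquad
\theta_1<\theta_2<\dots<\theta_r<\theta_1+1,
\end{equation}
where the $\theta_j$ are real continuous functions and the $P_j$ are mutually
orthogonal rank one projections in $C([0,1],M_r)$. In particular, every unitary
in an algebra in ${\cal I}$ is a limit of exponentials.
\end{lem}

\begin{proof}
The unitary matrices with a repeated eigenvalue form a finite union of
submanifolds of $U(M_r)$ of codimension at least three, so a small perturbation
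of a path avoids them. The eigenvalues and eigenprojections then vary
continuously. Order the arguments as in (\ref{diag}) at $t=0$ and extend them by
continuity. The inequalities persist because eigenvalues never meet.
\end{proof}

\begin{NN}\label{net}
Letting ${\cal F}$ increase and $\ep$ decrease in \ref{DTR} produces a net
$(B_\al,p_\al)$. Put $q_\al=1-p_\al$. For each $x\in A$ choose a bounded family
$x_\al\in B_\al$ with $\|x_\al-p_\al xp_\al\|\to0$. Then
$$
\|x-x_\al-q_\al xq_\al\|\to0 .
$$
Modulo families tending to zero, $x\mapsto(x_\al)$ and
$x\mapsto(q_\al xq_\al)$ are unital $*$-homomorphisms into $\prod B_\al$ and
$\prod q_\al Aq_\al$. So, up to errors tending to zero, both maps respect
algebraic operations and continuous functional calculus. They likewise take
projections, unitaries and unitaries with finite spectrum to elements of the same
kind. All this applies entrywise to matrices over $A$.
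\end{NN}

\begin{NN}\label{iota}
Let $q\in A$ be a projection and let $s_0=q,s_1,\dots,s_n$ be partial isometries
with $s_j^*s_j=q$ and mutually orthogonal ranges. Put
$e'=\sum_{j=1}^ns_js_j^*$. Then
$$
\iota:M_{n+1}(qAq)\to(q+e')A(q+e'),\qquad
\iota\big((x_{jl})\big)=\sum_{j,l=0}^ns_jx_{jl}s_l^*,
$$
is a $*$-isomorphism.
\end{NN}

\section{Spectral gaps and exponentials}

For a unital \CA\ $D$, let $G(D)$ be the norm closure of
$\{w\in U(D):1\notin\spec(w)\}$. Every element of $G(D)$ is a limit of
exponentials. Also $1\in G(D)$, so $w\in G(D)$ implies
$w\oplus1_n\in G(M_{n+1}(D))$.

\begin{lem}\label{Lgap}
Let $D$ be a unital \CA. If $u,v\in G(D)$, then $uv\oplus1\in G(M_2(D))$.
\end{lem}

\begin{proof}
We may assume that $1-u$ and $1-v$ are invertible. For $0<c<1$, put
$s=\sqrt{1-c^2}$ and
$$
y=(c-v^*)(1-cv^*)^{-1}.
$$
The M\"obius map $z\mapsto(c-z)/(1-cz)$ preserves $\T$ and is its own inverse.
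Hence $y$ is a unitary and $(c-y)(1-cy)^{-1}=v^*$. Since $1-v^*$ is invertible,
$y\to1$ as $c\to1$. The unitaries
$$
W_c=\begin{pmatrix}uv&0\\0&1\end{pmatrix}
\begin{pmatrix}c&-s\\s&c\end{pmatrix}
\begin{pmatrix}1&0\\0&y\end{pmatrix}
$$
therefore converge to $uv\oplus1$. In
$$
1-W_c=\begin{pmatrix}1-c\,uv&s\,uvy\\-s&1-cy\end{pmatrix},
$$
the entry $1-cy$ is invertible, and so is its Schur complement
$$
1-c\,uv+s^2uvy(1-cy)^{-1}=1-uv(c-y)(1-cy)^{-1}=1-u .
$$
Thus $1-W_c$ is invertible.
\end{proof}

\begin{cor}\label{Cgap}
Let $D$ be a unital \CA\ and let $v\in U(D)$ have trivial class in $K_1(D)$. Then
$v\oplus1_n\in G(M_{n+1}(D))$ for some $n\ge1$.
\end{cor}

\begin{proof}
After adding an identity matrix, we may assume that $v\in U_0(D)$. Then $v$ is a
product of unitaries $w$ with $\|w-1\|<2$. Each such $w=(-1)(-w)$ is a product of
two elements of $G(D)$, so $v=v_1\cdots v_k$ with $k\ge2$ and all $v_j\in G(D)$.
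If $v_1\cdots v_j\oplus1_{l-1}\in G(M_l(D))$, then Lemma \ref{Lgap}, applied to
this unitary and $v_{j+1}\oplus1_{l-1}$, gives
$v_1\cdots v_{j+1}\oplus1_{2l-1}\in G(M_{2l}(D))$. Induction finishes the proof.
\end{proof}

\begin{thm}\label{Texp}
Let $A$ be a unital simple \CA\ with $TR(A)\le1$. Let $u\in U_0(A)$ or, more
generally, let $u\in U(A)$ have trivial class in $K_1(A)$. Then for every $\ep>0$
there is $h\in A_{s.a}$ with
$$
\|u-\exp(ih)\|<\ep .
$$
\end{thm}

\begin{proof}
If $\spec(u)\ne\T$, then $u$ is an exponential. So assume that $\spec(u)=\T$; in
particular $A$ is infinite dimensional. Put $\dt=\min\{\ep,1\}/4$.

Choose a continuous $g:\T\to\T$ with $|g(z)-z|<\dt$ for all $z$ and $g=1$ on an
arc around $1$. Let $f\in C(\T)_+$ be nonzero and supported in that arc. By (P1)
there is a nonzero projection $e\in\overline{f(u)Af(u)}$. Then
$g(u)e=eg(u)=e$, and $e\ne1$ because $g(u)\ne1$. Hence $g(u)=v+e$, where $v$ is a
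unitary in $D=(1-e)A(1-e)$, and
\begin{equation}\label{e1}
\|u-(v+e)\|<\dt .
\end{equation}
In particular $[v+e]=0$ in $K_1(A)$. The corner $D$ is full, so its inclusion
induces an isomorphism on $K_1$, and $[v]=0$ in $K_1(D)$. By Corollary
\ref{Cgap}, there are $n\ge1$ and $k\in M_{n+1}(D)_{s.a}$ with
$$
\|v\oplus1_n-\exp(ik)\|<\dt .
$$

By Lemma \ref{Lsmall}, there is a nonzero projection $a\in D$ such that $e$
dominates $n$ mutually orthogonal projections equivalent to $a$. By (P2) we may
apply \ref{net} to $D$ with this $a$. Going far enough along the net and using
Lemma \ref{Ldiag}, we obtain a subalgebra $B\in{\cal I}$ of $D$ with unit $p$ and
an element $b\in B_{s.a}$ such that $q=1_D-p\precsim a$ and
\begin{align}
\|v-p\exp(ib)-qvq\|&<\dt,\label{e2}\\
\|Q(v\oplus1_n)Q-Q\exp(iQkQ)\|&<2\dt,\label{e3}
\end{align}
where $Q=q\oplus\dots\oplus q\in M_{n+1}(D)$.

Since $q\precsim a$, we can choose $s_1,\dots,s_n$ as in \ref{iota} with
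$e'\le e$. Then $\iota(Q(v\oplus1_n)Q)=qvq+e'$. Put
$$
h=b+\iota(QkQ).
$$
The projections $p$, $q+e'$ and $e-e'$ are mutually orthogonal with sum $1$, so
$$
\exp(ih)=p\exp(ib)+\iota\big(Q\exp(iQkQ)\big)+(e-e').
$$
By (\ref{e3}), this is within $2\dt$ of $p\exp(ib)+qvq+e$. Now (\ref{e2}) and
(\ref{e1}) give $\|u-\exp(ih)\|<4\dt\le\ep$.
\end{proof}

\section{Limits of unitaries with finite spectrum}

To reach finite spectrum we need gaps at many points. They can be opened one at a
time, because a gap survives small perturbations.

\begin{lem}\label{Lmany}
Let $D$ be a unital \CA, let $u\in U(D)$ have trivial class in $K_1(D)$, and let
$F$ be the set of $m$-th roots of unity, $m\ge2$. There are $n\ge0$, scalars
$d_1,\dots,d_n\in F\cap\spec(u)$ and a unitary $W\in M_{n+1}(D)$ with finite
spectrum such that
$$
\|u\oplus d_1\oplus\dots\oplus d_n-W\|<2\pi/m .
$$
\end{lem}

\begin{proof}
Suppose that $w$ is a unitary matrix over $D$ with trivial $K_1$-class, and let
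$\lambda\in F\cap\spec(u)$. By Corollary \ref{Cgap} applied to $\bar\lambda w$,
some $w\oplus\lambda1_l$ is a limit of unitaries whose spectra miss $\lambda$. A
sufficiently close one has trivial class, and its spectrum also misses every
point of $F\setminus\spec(w)$. Start with $w=u$ and do this for each
$\lambda\in F\cap\spec(u)$ in turn, with total error less than $\pi/m$. The
resulting unitary has spectrum disjoint from $F$. Sending each arc of
$\T\setminus F$ to its midpoint is continuous on this spectrum, and gives $W$.
\end{proof}

For $w$ as in (\ref{diag}), write $\bar\theta=\frac1r\sum_{j=1}^r\theta_j$. The
next lemma shows that traces and determinants detect an eigenvalue which crosses
an arc.

\begin{lem}\label{Lcross}
Let $a<b<a+1$. There are real functions $f,g\in C(\T)$, with $g\ge0$ and
$g(e^{\pi i(a+b)})=1/2$, having the following property. If $w$ is as in
{\rm(\ref{diag})}, for any $r$, and $\theta_j(s)=a$ and $\theta_j(t)=b$ for some
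$j$ and some $s,t\in[0,1]$, then
\begin{equation}\label{cross}
\tr g(w(s))\le\tr f(w(t))-\tr f(w(s))+\bar\theta(t)-\bar\theta(s).
\end{equation}
\end{lem}

\begin{proof}
Put $H(x)=\min\{1,(x-a)/(b-a)\}$ on $[a,a+1]$, and extend $H$ to $\R$ by
$H(x+1)=H(x)+1$. It is continuous and nondecreasing. Define
$$
f(e^{2\pi ix})=H(x)-x,\qquad g(e^{2\pi ix})=\dist(H(x),\Z).
$$
The right side of (\ref{cross}) equals
$\frac1r\sum_l\big(H(\theta_l(t))-H(\theta_l(s))\big)$. Neither side changes if
the list of functions is replaced by
$\theta_j,\dots,\theta_r,\theta_1+1,\dots,\theta_{j-1}+1$, so we may assume that
$j=1$. For every $l$ we then have $\theta_l(t)\ge b$ and $\theta_l(s)<a+1$.
Therefore $H(\theta_l(t))\ge1\ge H(\theta_l(s))$, and
$$
H(\theta_l(t))-H(\theta_l(s))\ge|1-H(\theta_l(s))|\ge g(e^{2\pi i\theta_l(s)}).
$$
Average over $l$.
\end{proof}

\begin{prop}\label{Pconst}
Let $A$ be a unital simple \CA\ with $TR(A)\le1$, and let $u\in CU(A)$ satisfy
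\begin{equation}\label{mom}
\widehat{u^n+u^{-n}},\ \ \widehat{i(u^n-u^{-n})}\ \in\
\overline{\rho_A(K_0(A))}\qquad(n\ge1).
\end{equation}
For any net as in \ref{net}, there are unitaries $v_\al\in B_\al$ with finite
spectrum such that $\|v_\al-p_\al up_\al\|\to0$.
\end{prop}

\begin{proof}
By Lemma \ref{Ldiag}, we may take $u_\al\in B_\al$ to be a unitary which has the
form (\ref{diag}) in every interval summand. It suffices to show that the largest
oscillation of its functions $\theta_j$ tends to zero, for then we obtain $v_\al$
by replacing each $\theta_j$ with the constant $\theta_j(0)$.

We first show that the oscillation of $\bar\theta$ tends to zero, uniformly over
the summands. Let $0<\dt<1$. Some product of commutators in $U(A)$ is within
$\dt$ of $u$. So, for large $\al$, some product $c_\al$ of commutators in
$U(B_\al)$ is within $\dt$ of $u_\al$. Write $u_\al=c_\al\exp(2\pi ik_\al)$ with
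$k_\al\in(B_\al)_{s.a}$ and $\|k_\al\|\le\dt/4$. In each interval summand
$\det c_\al(t)=1$, so the continuous function
$\sum_j\theta_j(t)-{\rm Tr}\,k_\al(t)$ is integer valued, hence constant. Thus
$\bar\theta$ oscillates by at most $\dt/2$.

Now suppose that the largest oscillation of the $\theta_j$ does not tend to zero.
Then there is $m\ge2$ such that, along a subnet, some $\theta_j$ in some summand
has oscillation at least $2/m$. Its range contains an interval $[l/m,(l+1)/m]$
with $l\in\Z$. Pass to a further subnet on which $l$ is constant modulo $m$, and
add a common integer to the functions in that summand. We obtain a fixed interval
$[a,b]$ of length $1/m$ and points $s_\al,t_\al$ at which the chosen function
takes the values $a$ and $b$.

Let $\sigma_\al$ and $\tau_\al$ be the tracial states of $B_\al$ given by
evaluating that summand at $s_\al$ and $t_\al$. Along a universal subnet, the
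formulas
$$
\sigma(x)=\lim_\al\sigma_\al(x_\al),\qquad\tau(x)=\lim_\al\tau_\al(x_\al)
$$
define tracial states of $A$, by \ref{net}. They agree on $K_0(A)$, since a
continuous path of projection matrices has constant rank. By (\ref{mom}) they
agree on all powers of $u$, and hence on $C^*(u)$. With $f$ and $g$ from Lemma
\ref{Lcross}, taking limits in (\ref{cross}) gives
$$
\sigma(g(u))\le\tau(f(u))-\sigma(f(u))=0 .
$$
As $\sigma$ is faithful, $g(u)=0$, and so $\|g(u_\al)\|\to0$. But the
intermediate value theorem gives $e^{\pi i(a+b)}\in\spec(u_\al)$, so
$\|g(u_\al)\|\ge1/2$. This is a contradiction.
\end{proof}

\begin{thm}\label{Tfin}
Let $A$ be a unital simple infinite dimensional \CA\ with $TR(A)\le1$. A unitary
$u\in A$ is a norm limit of unitaries with finite spectrum if and only if
$u\in CU(A)$ and {\rm(\ref{mom})} holds.
\end{thm}

\begin{proof}
We begin with necessity. Both conditions define closed sets of unitaries, so we
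may assume that $u$ has finite spectrum. It is then enough to show that, for
every projection $e\in A$ and every $t\in\R$,
\begin{equation}\label{nec}
t\,\widehat e\in\overline{\rho_A(K_0(A))}\quad\text{and}\quad
e^{2\pi it}e+(1-e)\in CU(A).
\end{equation}
Suppose first that $e$ is a sum of $k$ mutually orthogonal equivalent projections
and that $kt\in\Z$. Then $t\,\widehat e\in\rho_A(K_0(A))$. Moreover, $eAe$
contains a unital copy of $M_k$ (unless $e=0$), in which $e^{2\pi it}$ is the
commutator of ${\rm diag}(e^{2\pi ijt})_{j=1}^k$ with the cyclic shift. So
(\ref{nec}) holds in this case. For general $e$, use (P4) and remove a copy of
$e_0$ from each of $e_1,\dots,e_n$. This writes $e$ as the sum of two orthogonal
projections of the above kind, with $k=n+1$ and $k=n$. Approximate $t$ by
fractions with these two denominators and let $n\to\infty$ to get (\ref{nec}).

Conversely, suppose that $u\in CU(A)$ and that (\ref{mom}) holds. Then $[u]=0$ in
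$K_1(A)$. Fix $m\ge2$, put $\eta=\pi/m$, and take $F$, $n$,
$d=d_1\oplus\dots\oplus d_n$ and $W$ from Lemma \ref{Lmany}. By Lemma
\ref{Lsmall}, $A$ has nonzero projections of uniformly small trace. Using these
as the elements $a$ in \ref{DTR}, we can arrange that the net in \ref{net}
satisfies $\sup_{\tau\in T(A)}\tau(q_\al)\to0$. Let $v_\al$ be given by
Proposition \ref{Pconst}.

For $\lambda\in F\cap\spec(u)$, let $J_\lambda$ be the open arc of length $2\eta$
centered at $\lambda$. These arcs are disjoint. Let $e_{\lambda,\al}\in B_\al$ be
the spectral projection of $v_\al$ for $J_\lambda$. Choose $f_\lambda\in C(\T)$
supported in $J_\lambda$ with $0\le f_\lambda\le1$ and $f_\lambda(\lambda)=1$.
Then, uniformly in $\tau\in T(A)$,
$$
\tau(e_{\lambda,\al})\ge\tau(f_\lambda(v_\al))\longrightarrow\tau(f_\lambda(u)),
$$
where $f_\lambda(v_\al)$ is computed in $B_\al$. The limit is bounded away from
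zero, because $f_\lambda(u)\ne0$ and $T(A)$ is a compact set of faithful traces.
We may therefore fix a large $\al$, and drop it from the notation, so that
\begin{itemize}
\item[(i)] $\|u-v-quq\|<\eta$;
\item[(ii)] $n\tau(q)<\tau(e_\lambda)$ for all $\tau\in T(A)$ and
$\lambda\in F\cap\spec(u)$;
\item[(iii)] $\|Q(u\oplus d)Q-W'\|<3\eta$ for some unitary
$W'\in M_{n+1}(qAq)$ with finite spectrum, where $Q=q\oplus\dots\oplus q$.
\end{itemize}
Here (iii) comes from compressing $W$ as in \ref{net}.

Let $v'\in B$ be obtained from $v$ by replacing $ve_\lambda$ with
$\lambda e_\lambda$ for each $\lambda$. It is a unitary of $B$ with finite
spectrum, and $\|v-v'\|\le\eta$. By (ii) and repeated use of (P3), we can choose
$s_1,\dots,s_n$ as in \ref{iota} with $s_js_j^*\le e_{d_j}$. Then $e'$ commutes
with $v'$ and $v'e'=\sum_jd_js_js_j^*$, so
$$
quq+v'=\iota\big(Q(u\oplus d)Q\big)+v'(p-e').
$$
The element $\iota(W')+v'(p-e')$ is a unitary of $A$ with finite spectrum. By
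(i) and (iii), its distance from $u$ is less than $5\eta=5\pi/m$. Since $m$ was
arbitrary, the proof is complete.
\end{proof}

\end{document}
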